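\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mH}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\nabs}{\nabla_{\Sigma}}
\newcommand{\dels}{\Delta_{\Sigma}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}

\begin{document}

\title{Ricci curvature and boundary rigidity: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Miao and Wang on
compact manifolds with boundary and Ricci curvature bounded below.
Their integral inequality, with its equality case, follows by extending
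an argument of Kolesnikov and Milman. Their spherical and hyperbolic
rigidity theorems receive a single new proof, based on a dimension
count. This proof also shows that the boundary need not be assumed
simply connected.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In \cite{MW}, Miao and Wang found two ways in which a lower bound on
Ricci curvature restricts the boundary of a compact manifold: an
integral inequality for functions on the boundary, and a rigidity
theorem for boundaries immersed in a sphere or a hyperbolic space. In
this paper we prove both in full. The main simplification concerns the
rigidity theorem, whose proof is by far the longer one in \cite{MW}.

Throughout, all data are smooth, and $(\Omega,g)$ is a compact, connected
Riemannian manifold of dimension $n\ge2$ with nonempty, possibly
disconnected, boundary $\Sigma$. We write $\nu$ for the outward unit
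normal, $\II(v,w)=\la\nabla_v\nu,w\ra$ for the second fundamental form,
$H$ for its trace, and $\nabs$, $\dels$ for the gradient and Laplacian
of $\Sigma$.

The first result is \cite[Theorem 2.1]{MW}. A quotient $h^2/H$ is read
as $0$ where $h=0$, and as $+\infty$ where $h\ne0$ and $H=0$.

\begin{thm}\label{thm-ineq}
Assume $\Ric\ge Kg$ for a constant $K$, and $H\ge0$. For every function
$\eta\not\equiv0$ on $\Sigma$ and every constant $t\le K/2$,
\begin{equation}\label{eq-ineq}
\int_\Sigma\II(\nabs\eta,\nabs\eta)\,d\sigma
\le\int_\Sigma\frac{(\dels\eta+t\eta)^2}{H}\,d\sigma .
\end{equation}
If equality holds, then $t=0$ and $\eta$ extends to a function $u$ on
$\Omega$ with $\nabla^2u=0$. In that case either $K=0$, or $K>0$ and
$\eta$ is constant.
\end{thm}

\begin{remark}
If $H>0$, the right side of \eqref{eq-ineq} minus the left side is a
quadratic polynomial $At^2+2Bt+C$ with $A>0$. As it is nonnegative on
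$(-\infty,K/2]$, either $B^2\le AC$ or its smaller root is at least
$K/2$. This is \cite[Theorem 1.1]{MW}. The total mean curvature
estimates of \cite{MW} are derived there by applying
Theorem \ref{thm-ineq} to the coordinates of an isometric immersion.
\end{remark}

\begin{remark}
For $H>0$, inequality \eqref{eq-ineq} was also obtained by Kolesnikov
and Milman \cite[Theorem 1.2]{KM}; the case $K=t=0$ is in \cite{MTX}.
The method is to apply Reilly's formula \cite{Reilly} to a harmonic
extension, as Choi and Wang \cite{CW} did for eigenfunctions. We follow
that method and claim no improvement on it when $H>0$. We add that it
also covers $H\ge0$ and the equality case. For these, \cite{MW} solves
$\Delta u+\lambda u=0$, which requires Reilly's Dirichlet eigenvalue
estimate together with its rigidity statement.
\end{remark}

Next we state the rigidity theorem. Let $M^m_1=\mS^m$ and
$M^m_{-1}=\mH^m$ be the model spaces of curvature $1$ and $-1$, and let
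$\mS^n_+$ be a closed hemisphere.

\begin{thm}\label{thm-rigid}
Let $k\in\{1,-1\}$. Assume that
\begin{itemize}
\item $\Ric\ge(n-1)kg$;
\item $X:\Sigma\to M^m_k$ is an isometric immersion, $m\ge n$;
\item the vector-valued second fundamental form $\II_X$ of $X$ satisfies
$|\II_X(v,v)|\le\II(v,v)$ for all $v\in T\Sigma$.
\end{itemize}
Then $g$ has constant sectional curvature $k$, and $(\Omega,g)$ is
isometric to a convex domain in $\mS^n_+$ if $k=1$, or in $\mH^n$ if
$k=-1$.
\end{thm}

This contains \cite[Theorems 1.5 and 1.6]{MW}, where the isometry with a
domain is obtained when $\Sigma$ is simply connected.

\begin{remark}
Like Miao and Wang, we start from an idea of Hang and Wang \cite{HW}:
extend a linear function from $\Sigma$ by solving $\Delta u+nku=0$, and
apply the Hopf lemma to $|\nabla u|^2+ku^2$ to obtain
\begin{equation}\label{eq-obata}
\nabla^2u+kug=0 .
\end{equation}
The argument in \cite{MW}, which is the only earlier proof we know, needs
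a solution with given boundary values and a critical point at a given
point of $\Sigma$. For $k=1$, Reilly's eigenvalue rigidity theorem is
used to get the solution, and the hemisphere theorem of \cite{HW} to get
the critical point. The metric is then computed in polar coordinates.

We only show that the solutions of \eqref{eq-obata} form a space of
dimension at least $n$. The Fredholm alternative gives this count whether
or not $nk$ is a Dirichlet eigenvalue, so neither of those two theorems
is needed and the hemisphere is not a special case. In the Hopf lemma
step, one triangle inequality replaces the case distinction and the
second derivative computation of \cite{MW}. Finally, the same count shows
that $\Omega$ is simply connected. Together with the developing map, this
replaces the use in \cite{MW} of the do Carmo--Warner theorem \cite{dCW},
a gluing construction and, for $k=-1$, a splitting argument with Busemann
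functions.
\end{remark}

\begin{remark}
It is well known that sufficiently many solutions of an equation such as
\eqref{eq-obata} force constant curvature; see, e.g., \cite{KK,WY}. The
injectivity of the developing map under a convexity assumption is also
classical (cf.\ \cite{CEG}). We include the short proofs of both facts.
\end{remark}

Section \ref{sec-ineq} records two standard formulas and proves
Theorem \ref{thm-ineq}. Section \ref{sec-rigid} proves
Theorem \ref{thm-rigid}. From analysis we use only the Fredholm
alternative and regularity for the Dirichlet problem, the strong maximum
principle and the Hopf lemma \cite{GT}.

\section{The boundary inequality}\label{sec-ineq}

Every function $u$ on $\Omega$ satisfies the Bochner formula
\begin{equation}\label{eq-bochner}
\tfrac12\Delta|\nabla u|^2
=|\nabla^2u|^2+\la\nabla u,\nabla\Delta u\ra+\Ric(\nabla u,\nabla u).
\end{equation}
Put $f=u|_\Sigma$ and $\chi=\p_\nu u$. Along $\Sigma$, for
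$v\in T\Sigma$,
\begin{equation}\label{eq-split}
\begin{split}
\nabla^2u(v,\nu)&=v(\chi)-\II(v,\nabs f),\\
\nabla^2u(\nu,\nu)&=\Delta u-\dels f-H\chi .
\end{split}
\end{equation}
Since $\nabla u=\nabs f+\chi\nu$, it follows that
\begin{equation}\label{eq-normal}
\begin{split}
\tfrac12\p_\nu|\nabla u|^2
={}&\la\nabs f,\nabs\chi\ra-\II(\nabs f,\nabs f)\\
&+\chi\,(\Delta u-\dels f-H\chi).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-ineq}]
Let $u$ be the harmonic extension of $\eta$, and put
$h=\dels\eta+t\eta$. Integrate $\frac12\Delta(|\nabla u|^2-2tu^2)$ over
$\Omega$. By \eqref{eq-bochner}, \eqref{eq-normal} and an integration by
parts on $\Sigma$,
\begin{multline*}
\int_\Omega\left[|\nabla^2u|^2+(\Ric-2tg)(\nabla u,\nabla u)\right]dV
+\int_\Sigma\II(\nabs\eta,\nabs\eta)\,d\sigma\\
=\int_\Sigma(-2h\chi-H\chi^2)\,d\sigma .
\end{multline*}
The first integrand is nonnegative. The last is at most $h^2/H$, with
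equality exactly where $h+H\chi=0$; by our convention this is also true
where $H=0$. This proves \eqref{eq-ineq}.

Equality forces $\nabla^2u=0$, $(K-2t)|\nabla u|^2=0$ and $h+H\chi=0$.
By \eqref{eq-split}, the first condition gives $\dels\eta+H\chi=0$. The
third then reads $t\eta=0$, so $t=0$ and $K\ge0$. If $K>0$, the second
shows that $u$ is constant.
\end{proof}

\section{Rigidity}\label{sec-rigid}

In this section the hypotheses of Theorem \ref{thm-rigid} are in force.
They imply $\II\ge0$ and $|\vec H_X|\le H$, where $\vec H_X$ is the trace
of $\II_X$.

We first set up notation. Realize $M^m_k$ as $\{\la x,x\ra=k\}$ in
$\R^{m+1}$ if $k=1$, and as the upper sheet of this set in $\R^{m,1}$ if
$k=-1$. For a vector $\alpha$, the function $F(x)=\la\alpha,x\ra$ on
$M^m_k$ has gradient $\onab F=\alpha-kFx$. Hence
\[
\onab_v\onab F=-kFv,\qquad |\onab F|^2+kF^2=\la\alpha,\alpha\ra .
\]
Put $f=\la\alpha,X\ra$ and write $\onab F=\nabs f+N$ along $X$, with $N$
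normal to the immersion. Differentiate this decomposition. The normal
part and the trace of the tangential part give, as in
\cite[Lemma 4.1]{MW},
\begin{equation}\label{eq-N}
\nabla^\perp_vN=-\II_X(v,\nabs f),\qquad
\dels f=-(n-1)kf+\la\vec H_X,N\ra .
\end{equation}
Fix a point $q\in\Sigma$ and consider the $n$-dimensional space
\[
E=\R X(q)\oplus dX(T_q\Sigma).
\]
For $\alpha\in E$ we have $N(q)=0$. Moreover, $\alpha\mapsto f$ is
injective on $E$, since $f(q)$ and $\nabs f(q)$ determine the two
components of $\alpha$.

Let $V$ be the space of solutions of \eqref{eq-obata} on $\Omega$.

\begin{lemma}\label{lem-hopf}
If $\Delta u+nku=0$ on $\Omega$ and $u|_\Sigma=\la\alpha,X\ra$ for some
$\alpha\in E$, then $u\in V$.
\end{lemma}

\begin{proof}
Let $\phi=|\nabla u|^2+ku^2$. By \eqref{eq-bochner} and the Ricci bound,
\begin{equation}\label{eq-sub}
\tfrac12\Delta\phi\ge|\nabla^2u|^2-nk^2u^2=|\nabla^2u+kug|^2 .
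\end{equation}
So $\phi$ attains its maximum at some $p\in\Sigma$. It suffices to show
that $\p_\nu\phi(p)\le0$: then $\phi$ is constant by the Hopf lemma, and
$u\in V$ by \eqref{eq-sub}.

Changing the signs of $u$ and $\alpha$ if necessary, assume
$\chi(p)\ge0$. On $\Sigma$ we have
$\phi=\la\alpha,\alpha\ra+\chi^2-|N|^2$. Thus $\chi^2-|N|^2$ attains its
maximum $c$ at $p$, and $c\ge0$ because $N(q)=0$. Therefore
\begin{equation}\label{eq-touch}
\chi\le\sqrt{c+|N|^2}\ \text{ on }\Sigma,\quad\text{with equality at }p .
\end{equation}
Let $\gamma$ be a curve in $\Sigma$ starting at $p$ with velocity
$v=\nabs f(p)$, and identify the normal spaces along $\gamma$ by parallel
transport. By the triangle inequality, $y\mapsto\sqrt{c+|y|^2}$ is
$1$-Lipschitz, so \eqref{eq-touch} gives
\[
\chi(\gamma(s))-\chi(p)\le|N(\gamma(s))-N(p)| .
\]
Divide by $s>0$ and let $s\to0$. By \eqref{eq-N},
\[
v(\chi)\le|\nabla_v^\perp N|=|\II_X(v,v)|\le\II(v,v).
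\]
Also $|N(p)|\le\chi(p)$ by \eqref{eq-touch}, so
$|\la\vec H_X,N\ra|\le H\chi$ at $p$. Now \eqref{eq-normal} and
\eqref{eq-N} give, at $p$,
\[
\tfrac12\p_\nu\phi
=\big[v(\chi)-\II(v,v)\big]-\chi\big[H\chi+\la\vec H_X,N\ra\big]\le0 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-count}
We have $\dim V\ge n$, and $g$ has constant sectional curvature $k$.
\end{lemma}

\begin{proof}
Let $W$ be the space of solutions of $\Delta w+nkw=0$ that vanish on
$\Sigma$, and let $d=\dim W\ge0$. By the Fredholm alternative, the problem
\[
\Delta u+nku=0,\qquad u|_\Sigma=\la\alpha,X\ra
\]
is solvable exactly when
$\int_\Sigma\la\alpha,X\ra\,\p_\nu w\,d\sigma=0$ for all $w\in W$. This
holds on a subspace of $E$ of dimension at least $n-d$, and any element
of $W$ can be added to a solution. All these solutions form a space of
dimension at least $(n-d)+d=n$. By Lemma \ref{lem-hopf}, in which
$\alpha=0$ is allowed, this space lies in $V$.

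Along any curve, \eqref{eq-obata} is a linear system of ordinary
differential equations for $(u,\nabla u)$. So $u\in V$ is determined by
$(u(x),\nabla u(x))$ at any one point $x$. Consequently
$\{\nabla u(x):u\in V\}$ has dimension at least $n-1$, and every
$2$-plane in $T_x\Omega$ contains a unit vector $Z=\nabla u(x)$ with
$u\in V$. Complete it to an orthonormal basis $Y,Z$ of the plane.
Differentiating \eqref{eq-obata} gives
\[
R(Y,Z)\nabla u=k\big(Z(u)\,Y-Y(u)\,Z\big)=kY ,
\]
so the plane has curvature $k$.
\end{proof}

It remains to embed $\Omega$. Let $\tO$ be its universal cover. The
interior of $\tO$ is simply connected and has constant curvature $k$, so
it has a developing map, that is, a local isometry $\Phi$ into $M^n_k$.
Along unit speed geodesics $\Phi''=-k\Phi$. Solving this equation along
the normal geodesics of a collar extends $\Phi$ to a smooth isometric
immersion $\Phi:\tO\to M_k^n$.

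\begin{lemma}\label{lem-convex}
The map $\Phi$ preserves distances. Its image is convex, and lies in a
closed hemisphere if $k=1$.
\end{lemma}

\begin{proof}
Near a boundary point, $\Phi$ identifies $\tO$ with one side of a
hypersurface with $\II\ge0$. Central projection to a tangent plane of
$M^n_k$ takes geodesics to straight lines and preserves the condition
$\II\ge0$, so it takes this side locally to the epigraph of a convex
function. Thus every point of $\tO$ has a neighborhood that $\Phi$ maps
isometrically onto a convex set.

Since $\tO$ is complete, any two points are joined by a shortest path
$\gamma$, and by local convexity $\gamma$ is a geodesic. Suppose its
endpoints are interior. Then $\gamma$ cannot have a first contact with
the boundary, because a segment in a convex set that starts at an
interior point can meet the boundary only at its other end. So $\gamma$
is a minimizing geodesic of the interior and has no conjugate point
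before its end. If $k=1$, its length is therefore at most $\pi$. For
either value of $k$, it follows that $\Phi\circ\gamma$ is minimizing in
$M^n_k$. Hence $\Phi$ preserves distances between interior points, and by
continuity between all points. In particular, any two points of
$\Phi(\tO)$ are joined in $\Phi(\tO)$ by a minimizing geodesic of
$M^n_k$.

If $k=1$, fix a boundary point $y$ and put $e=d\Phi_y(\nu)$. Every point
of the image has the form $(\cos s)\Phi(y)+(\sin s)w$ with $0\le s\le\pi$
and $\la w,e\ra\le0$. So the image lies in $\{\la x,e\ra\le0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
By Lemmas \ref{lem-count} and \ref{lem-convex}, we need only show that
every deck transformation $\tau$ of $\tO$ is the identity. As local
isometries are determined by their $1$-jets, $\Phi\circ\tau=L\circ\Phi$
for a linear isometry $L$ of $\R^{n+1}$ or $\R^{n,1}$.

The functions $\la\beta,\Phi\ra$ solve \eqref{eq-obata} on $\tO$, and
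each $1$-jet at a given point is attained by exactly one $\beta$. So the
lift of each $u\in V$ equals $\la\beta,\Phi\ra$ for a unique $\beta$. The
lift is $\tau$-invariant, whence $L\beta=\beta$. Since $\dim V\ge n$, the
map $L$ fixes pointwise a hyperplane $e^\perp$, $e\ne0$.

It follows that $Lx=x+a\la x,e\ra e$ with $a(2+a\la e,e\ra)=0$. So either
$L$ is the identity, or $\la Lx,e\ra=-\la x,e\ra$ for all $x$. In the
second case $\tau$ reverses the sign of $\la\Phi,e\ra$, which must then
vanish somewhere on the connected manifold $\tO$. In both cases there is
a point $z$ with $\Phi(\tau z)=L\Phi(z)=\Phi(z)$. As $\Phi$ is injective,
$\tau$ fixes $z$ and is the identity.
\end{proof}

\end{document}
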